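\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\textbf{The two-term addition formula for the $\bm{\sigma}$-function of an arbitrary curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}

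\begin{document}

\maketitle

\subsubsection*{Abstract}
We express $\s(\bu+\bv)\s(\bu-\bv)/\s(\bu)^2\s(\bv)^2$ in Kleinian $\wp$-functions for every compact Riemann surface of genus $g\ge1$. The formula is a sum of $2^g$ products of explicit determinants, and no shorter sum is possible. For every $(n,s)$-curve we turn it into a finite bilinear formula in the $Q$-functions of Baker and Hirota. Its coefficients are polynomials over $\Q$ in the curve constants, and are all given by one sum over the solutions of a system which is linear in the $\wp$-functions. This extends the addition theorem that England and Eilbeck found by computer for the cyclic $(4,5)$-curve. We also show that a formula in $Q$-functions with polynomial coefficients need not exist for telescopic curves.

\section{Introduction}\label{SECintro}

The addition theory of the Weierstrass functions rests on the formula
\begin{equation}\label{ell1}
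\frac{\s(u+v)\s(u-v)}{\s(u)^2\s(v)^2}=\wp(v)-\wp(u).
\end{equation}
Its companion is the three-term identity of Weierstrass, which may be written as a sum over the two solutions of $\wp(z)=\wp(a)$,
\begin{equation}\label{ell2}
\s(2b)\s(u+v)\s(u-v)=\sum_{z=\pm a}\frac{\s(u+z-b)\s(u-z+b)\s(z+b+v)\s(z+b-v)}{\s(2z)}.
\end{equation}
We shall extend both to all curves. Given the $\s$-function of a curve of genus $g$, put
\[
F(\bu,\bv)=\frac{\s(\bu+\bv)\s(\bu-\bv)}{\s(\bu)^2\s(\bv)^2},\qquad \bu,\bv\in\C^g.
\]
The classical theory of second order theta functions shows that $F$ is a sum of $2^g$ products of an Abelian function of $\bu$ with one of $\bv$. The problem is to write $F$ down in terms of the Kleinian $\wp$-functions, if possible with coefficients that are polynomials in the constants of the curve.

\vspace{0.05in}

For hyperelliptic curves this was done in genus two and three by Baker \cite{ba98,ba07}, and in every genus by Buchstaber, Enolskii and Leykin \cite{bel97}, whose answer is a Pfaffian. Other curves have been treated one family at a time, by finding a basis of Abelian functions and fitting unknown coefficients to the series for $\s$. This gave the formula for the $(3,4)$-curve \cite{eemop}, the cyclic $(3,5)$-curve \cite{bego}, the cyclic $(4,5)$-curve \cite{ee} and the cyclic $(3,7)$-curve \cite{en10}. In the tetragonal case England and Eilbeck had to determine 647 coefficients.

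Results of a different kind hold in all genera. Fay \cite{fay} and Nakayashiki \cite{na10} have determinant formulae in which the arguments are shifted by, or made up of, points of the curve. Hesketh \cite{hes} has recently given a determinant of this type with rows linear in the $\wp$-functions of one free argument. Buchstaber and Leykin \cite{bl05} describe the group law on the Jacobian of an $(n,s)$-curve by rational functions; see also \cite{ber}. We know of no earlier polynomial formula for $F$ that covers non-hyperelliptic curves of unbounded genus.

\vspace{0.05in}

Here we first write $F$, for any curve, as a quotient of two determinants in the $\wp$-functions (Theorem \ref{THMdet}). We then remove the denominator by means of a genus $g$ form of (\ref{ell2}), and obtain a bilinear formula with $2^g$ terms (Theorem \ref{THMany}). For every $(n,s)$-curve this leads to
\[
F(\bu,\bv)=(-1)^{(N-r)/2}\,2^{2-r}\sum_{\alpha,\beta}\frac{\prod_{j\in H}(\alpha_j-\beta_j)}{\alpha!\,\beta!}\;\mu_{\alpha+\beta-\nu}\;Q_\alpha(\bu)Q_\beta(\bv)
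\]
(Theorem \ref{THMns}). The sum is finite, the data $N,r,H,\nu$ are read off from $n$ and $s$, and the $\mu_\gamma$ are polynomials over $\Q$ in the curve constants, given by (\ref{mudef}). Neither a basis of Abelian functions nor any undetermined coefficient is needed.

The main tools are Fay's determinant identity and an idea of Belkale \cite{bk} and of Marian and Oprea \cite{mo}. They prove strange duality by observing that the points of a finite Quot scheme diagonalise a pairing between theta functions. We use the simplest instance, the $2^g$ maximal line subbundles of a bundle of rank two, a count which goes back to C.~Segre (see \cite{gh}). These correspond to secant planes, as in \cite{ln}. Our contribution at this step is to describe the $2^g$ points by equations linear in the $\wp$-functions, and to show that all of them survive on the singular curve $y^n=x^s$. The latter fact is what makes the coefficients polynomial.

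Section \ref{SECcurves} collects what we need about curves and their $\s$-functions. In Section \ref{SECklein} we introduce the Abelian functions and read Klein's formula as a quadrature rule. The determinant formula is proved in Section \ref{SECdet}, the bilinear formula in Section \ref{SECany}, and the formula for $(n,s)$-curves, with examples, in Section \ref{SECns}. Section \ref{SECtel} shows that the last of these cannot be extended to all telescopic curves.

\section{The curves and their $\bm{\sigma}$-functions}\label{SECcurves}

Let $C$ be a compact Riemann surface of genus $g\ge1$ with canonical class $K$. Fix a point $\infty\in C$, a local parameter $\xi$ there, and a basis $\bm{du}=(du_1,\dots,du_g)$ of holomorphic differentials. Write $\A(P)=\int_\infty^P\bm{du}$, and identify the Jacobian $J=\C^g/\Lambda$ with the group of divisor classes of degree zero. The word \emph{general} always means outside a proper algebraic subset.

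\begin{definition}
A \emph{$\s$-function} of $C$ is a non-zero constant multiple of $e^{q(\bu)}\theta(\bu)$. Here $q$ is a quadratic form and $\theta$ is a Riemann theta function of $C$ with half-integer characteristic, written in the coordinates $\bu$.
\end{definition}

\noindent The following facts are classical; see \cite[Ch.~I]{fay} and \cite[Ch.~I]{acgh}.
\begin{itemize}
\item[(S1)] We have $\s(-\bu)=\varepsilon\s(\bu)$ with $\varepsilon=\pm1$. There is a class $\kappa$ with $2\kappa=K$ such that $\s(\bu)=0$ if and only if $\kappa+\bu$ is effective.
\item[(S2)] If $P\mapsto\s(\bv-\A(P))$ is not identically zero, its divisor $D_{\bv}$ is the only effective divisor in the class $\kappa+\bv+\infty$. The map $\bv\mapsto D_{\bv}$ is an isomorphism from $J\setminus\{\s=0\}$ onto the set of non-special divisors in $\Sym^g(C\setminus\{\infty\})$.
\item[(S3)] The functions $\bu\mapsto\s(\bu+\bv)\s(\bu-\bv)$, for $\bv\in\C^g$, lie in a space of dimension $2^g$.
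\end{itemize}
Let $\bd\in\C^g$ represent $\kappa-(g-1)\infty$. Then $\A(D_{\bv})\equiv\bv+\bd$ modulo $\Lambda$.

Let $E(P,Q)$ be the prime form multiplied by $e^{q(\A(P)-\A(Q))}$, with the sign for which $E\sim\xi(P)-\xi(Q)$. Then $\Omega=d_Pd_Q\log E$ is the fundamental differential of the second kind that belongs to $\s$. Near $\infty$ we name points by their parameters $\xi,\eta$ and suppress the half-differentials. If $\Omega_0=\Omega-d\xi\,d\eta/(\xi-\eta)^2$, then
\[
E(\xi,\eta)=(\xi-\eta)\exp\Big(-\frac12\int_\eta^\xi\!\!\int_\eta^\xi\Omega_0\Big).
\]
For $\s(\bu)\ne0$ put
\[
\Phi_{\bu}(P,Q)=\frac{\s(\bu+\A(P)-\A(Q))}{\s(\bu)E(P,Q)}=-\Phi_{-\bu}(Q,P).
\]
Fay's identity \cite[Cor.~2.19]{fay} states that
\begin{equation}\label{Fay}
\det\big(\Phi_{\bu}(P_a,Q_j)\big)_{a,j=1}^k=
\frac{\s\big(\bu+\sum\A(P_a)-\sum\A(Q_j)\big)}{\s(\bu)}\,
\frac{\prod_{a<b}E(P_a,P_b)E(Q_b,Q_a)}{\prod_{a,j}E(P_a,Q_j)}.
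\end{equation}
It is stated there for $q=0$, and the form $q$ multiplies both sides by the same factor.

\subsubsection*{The $\bm{(n,s)}$-curves}

For coprime $2\le n<s$ let $C_{\bl}$ be the curve
\[
f(x,y)=y^n-x^s-\sum_{ni+sj<ns}\lambda_{ij}x^iy^j=0,
\]
completed by one point $\infty$, where $x=\xi^{-n}$ and $y=\xi^{-s}(1+O(\xi))$. When smooth it has genus $g=\frac12(n-1)(s-1)$. List the monomials $x^iy^j$ with $j<n$ as $\varphi_1=1,\varphi_2,\dots$ by increasing order of pole. We take
\[
du_i=-\varphi_i\,dx/f_y=\xi^{w_i-1}(1+O(\xi))\,d\xi,\qquad 1\le i\le g,
\]
where $2g-1=w_1>\dots>w_g=1$ are the gaps at $\infty$. The Sato weights of $\xi$, $x$, $y$, $u_i$ and $\lambda_{ij}$ are $1$, $-n$, $-s$, $w_i$ and $ni+sj-ns$. In particular every $\lambda_{ij}$ has negative weight.

The partition $\pi$ with parts $\pi_i=w_i-g+i$ has $g$ rows, is self-conjugate, and has size
\[
N=\tfrac1{24}(n^2-1)(s^2-1).
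\]
Written in the variables $p_k/k$, where the $p_k$ are the power sums, its Schur function $s_\pi$ involves only $u_i=p_{w_i}/w_i$. This is the Schur--Weierstrass polynomial $S(\bu)$ of \cite{bel99}. By \cite{na10} the curve has a $\s$-function with the following properties, and for $(n,s)$-curves we always use such a function.
\begin{itemize}
\item[(N1)] $\kappa=(g-1)\infty$, so that we may take $\bd=\bm0$.
\item[(N2)] $\Omega$ has weight zero, and is $dx\,dx'/\big((x-x')^2f_y(x,y)f_y(x',y')\big)$ multiplied by an element of $\Q[x,y,x',y',\bl]$.
\item[(N3)] The Taylor series of $\s$ lies in $\Q[\bl][[\bu]]$, is homogeneous of weight $N$, and reduces to $S(\bu)$ at $\bl=\bm0$. Also $\varepsilon=(-1)^N$.
\end{itemize}
The series in (N3) is entire in $(\bu,\bl)$. Indeed, $\s$ is holomorphic in $(\bu,\bl)$ away from the discriminant. By the maximum principle on small discs, every point of parameter space has a neighbourhood on which each polynomial is bounded by its maximum on a fixed compact set that misses the discriminant. Cauchy's estimates for the Taylor coefficients therefore hold on that neighbourhood as well.

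\section{Abelian functions and the Kleinian formula}\label{SECklein}

We return to an arbitrary curve. Put $\D_i=\D/\D u_i$, $\zeta_i=\D_i\log\s$ and $\wp_{i_1\dots i_l}=-\D_{i_1}\cdots\D_{i_l}\log\s$ for $l\ge2$.

\begin{definition}
For multi-indices $\alpha=(\alpha_1,\dots,\alpha_g)$ the \emph{$Q$-functions} are defined by
\begin{equation}\label{Qgen}
\s(\bu+\bz)\s(\bu-\bz)=-2\s(\bu)^2\sum_\alpha Q_\alpha(\bu)\frac{\bz^\alpha}{\alpha!}.
\end{equation}
\end{definition}

\noindent This is the $Q$-function of \cite{ee} in which the index $i$ occurs $\alpha_i$ times. It is a polynomial in the $\wp$-functions, as one sees by taking logarithms in (\ref{Qgen}). With no indices it is $-\frac12$, with two it is $\wp_{ij}$, and with an odd number it is zero.

\begin{definition}
Define differentials $d\rho_m$ and Abelian functions $\cP_{im}$, for $m\ge1$, by
\[
\Omega(\xi,Q)=\sum_{m\ge1}\xi^{m-1}d\xi\;d\rho_m(Q),\qquad
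\sum_{j=1}^g\wp_{ij}\big(\bv-\A(\xi)\big)du_j(\xi)=\sum_{m\ge1}\cP_{im}(\bv)\,\xi^{m-1}d\xi .
\]
We write $\cP(\bv)$ for the $g\times g$ matrix with entries $\cP_{im}(\bv)$, $1\le i,m\le g$.
\end{definition}

Each $\cP_{im}$ is a finite linear combination of $\wp$-functions. For the cyclic $(4,5)$-curve, for instance,
\[
\cP_{i1}=\wp_{i6},\qquad \cP_{i2}=\wp_{i5}-\wp_{i66},\qquad \cP_{i3}=\wp_{i4}-\tfrac32\wp_{i56}+\tfrac12\wp_{i666}.
\]
These combinations appear in \cite[App.~A]{ee} and, for all $(n,s)$, in \cite{hes}.

The only pole of $d\rho_m$ is at $\infty$, with principal part $m\xi^{-m-1}d\xi$. So the $du_i$ and $d\rho_m$ form a basis of the space $\mathcal D$ of meromorphic differentials that are regular away from $\infty$. For $\bc\in\C^g$ and $\s(\bv)\neq0$ define a linear functional $\ell_{\bc,\bv}$ on $\mathcal D$ by
\[
\ell_{\bc,\bv}(du_i)=c_i,\qquad \ell_{\bc,\bv}(d\rho_m)=\sum_{i=1}^gc_i\cP_{im}(\bv).
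\]

The next two lemmas are known, being forms of results of Fay and of Klein. We derive them in order to fix the signs.

\begin{lemma}\label{LEMprod}
For points $X,Y,Q$ of $C$,
\begin{equation}\label{prod}
\frac{\Phi_{\bu}(X,Q)\,\Phi_{-\bu}(Y,Q)}{\Phi_{\bu}(X,Y)}=\int_Y^X\Omega(\cdot,Q)+\sum_i\Big(\zeta_i\big(\bu+\A(X)-\A(Y)\big)-\zeta_i(\bu)\Big)du_i(Q).
\end{equation}
\end{lemma}
\begin{proof}
Take $k=2$, $(P_1,P_2)=(X,Q')$ and $(Q_1,Q_2)=(Y,Q)$ in (\ref{Fay}), and divide by $\Phi_{\bu}(X,Y)$. As $Q'\to Q$ the constant terms of the Laurent expansions give
\begin{align*}
&\sum_i\zeta_i(\bu)du_i(Q)-\frac{\Phi_{\bu}(X,Q)\Phi_{\bu}(Q,Y)}{\Phi_{\bu}(X,Y)}\\
&\qquad\qquad=\sum_i\zeta_i\big(\bu+\A(X)-\A(Y)\big)du_i(Q)+d_Q\log\frac{E(X,Q)}{E(Y,Q)},
\end{align*}
and this is (\ref{prod}).
\end{proof}

\begin{lemma}\label{LEMquad}
Suppose that $\s(\bv)\ne0$ and that $D_{\bv}=Q_1+\dots+Q_g$ has distinct points. There are unique tangent vectors $\tau_j$ at $Q_j$ with $\bc=\sum_j\bm{du}(\tau_j)$, and
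\[
\ell_{\bc,\bv}(\omega)=\omega(\tau_1)+\dots+\omega(\tau_g)\qquad\text{for all }\omega\in\mathcal D .
\]
\end{lemma}
\begin{proof}
The first claim holds because $D_{\bv}$ is non-special. Put $\bu=\bv$, $X=\infty$ and $Q=Q_j$ in (\ref{prod}). The left side vanishes, and differentiation in $Y$ gives Klein's formula
\[
\Omega(Y,Q_j)=\sum_{i,l}\wp_{il}(\bv-\A(Y))\,du_i(Q_j)\,du_l(Y).
\]
Expanding at $Y=\infty$ we find $d\rho_m(\tau_j)=\sum_i\cP_{im}(\bv)du_i(\tau_j)$. Now sum over $j$.
\end{proof}

\noindent We call the $\tau_j$ the \emph{masses} of the functional.

\section{A determinant form of the addition formula}\label{SECdet}

Let $\ell$ be a linear functional on $\mathcal D$, and put $\bm t=\A(\xi)-\A(\eta)$. Define $M_{ab}(\bu;\ell)$ by the following series, in which the indices $i,i_1,\dots,i_l$ are summed from $1$ to $g$:
\begin{align}
&\sum_{a,b\ge1}M_{ab}(\bu;\ell)\,\xi^{a-1}\eta^{b-1}
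=\frac1{E(\xi,\eta)}\exp\Big(-\sum_{l\ge2}\frac1{l!}\wp_{i_1\dots i_l}(\bu)\,t_{i_1}\cdots t_{i_l}\Big)\nonumber\\
&\qquad\qquad\times\Big[\sum_{m\ge1}\ell(d\rho_m)\frac{\xi^m-\eta^m}{m}-\sum_{l\ge1}\frac1{l!}\,\ell(du_i)\,\wp_{i\,i_1\dots i_l}(\bu)\,t_{i_1}\cdots t_{i_l}\Big].\label{Mdef}
\end{align}
The square bracket is divisible by $\xi-\eta$. So this is a power series, and each $M_{ab}$ is a polynomial in the $\wp$-functions of $\bu$.

Fix $k\ge g$ and distinct points $Q_{g+1},\dots,Q_k\ne\infty$ with $\sum_{j>g}\A(Q_j)\equiv-\bd$. For an $(n,s)$-curve we take $k=g$, and there are no such points. In any case $k=3g$ is possible, since a class of degree $2g$ has no base points. Fix non-zero tangent vectors $\tau_j$ at these points and put $\ell_0(\omega)=\sum_{j>g}\omega(\tau_j)$. Let $\chi_1,\dots,\chi_k$ be a basis of $H^0(\kappa+k\infty)$. We regard these as half-differentials, so that $\chi_a\chi_b\in\mathcal D$.

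\begin{definition}
Fix a non-zero $\bc_0\in\C^g$, write $\ell=\ell_{\bc_0,\bv}+\ell_0$, and put
\[
\mathsf M(\bu,\bv)=\det\big(M_{ab}(\bu;\ell)\big)_{a,b=1}^k,\qquad
\mathsf T(\bv)=\det\big(\ell(\chi_a\chi_b)\big)_{a,b=1}^k .
\]
\end{definition}

\noindent The entries of both matrices have degree at most one in the $\wp$-functions of $\bv$.

\begin{theorem}\label{THMdet}
The function $\mathsf T$ is not identically zero and, once $\chi_1$ is multiplied by a suitable constant,
\begin{equation}\label{detform}
F(\bu,\bv)=\frac{\mathsf M(\bu,\bv)}{\mathsf T(\bv)}.
\end{equation}
For an $(n,s)$-curve this holds with $k=g$ and $\chi_a\chi_b=\varphi_a\varphi_b\,du_1$.
\end{theorem}
\begin{proof}
Let $\bv$ be general. Then $D_{\bv}=Q_1+\dots+Q_g$ with $Q_1,\dots,Q_k$ distinct, and we may choose paths so that $\bv=\sum_{j\le k}\A(Q_j)$. By Lemma \ref{LEMquad}, $\ell(\omega)=\sum_{j\le k}\omega(\tau_j)$. No mass is zero, since $\bc_0$ is not in the span of $g-1$ general values of $\bm{du}$. Choose local parameters at the $Q_j$, so that the $\tau_j$ become numbers.

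Define $\psi_a$ by
\[
e^{-\bm\zeta(\bu)\cdot\A(\xi)}\,\Phi_{\bu}(\xi,Q)=\sum_{a\ge1}\psi_a(\bu;Q)\,\xi^{a-1}.
\]
By Taylor's theorem the factor in front of the square bracket in (\ref{Mdef}) is $e^{-\bm\zeta(\bu)\cdot\bm t}\Phi_{\bu}(\xi,\eta)$. The bracket itself is the right side of (\ref{prod}), evaluated on $\tau_j$ and summed over $j$. As $\bm\zeta$ is odd,
\[
M_{ab}(\bu;\ell)=\sum_{j=1}^k\tau_j\,\psi_a(\bu;Q_j)\,\psi_b(-\bu;Q_j).
\]
Now multiply row $a$ of (\ref{Fay}) by $e^{-\bm\zeta(\bu)\cdot\A(P_a)}$, divide by the Vandermonde determinant of the $\xi(P_a)$, and let every $P_a$ tend to $\infty$. We obtain
\[
\det\big(\psi_a(\bu;Q_j)\big)=\frac{\s(\bu-\bv)}{\s(\bu)}\,\Pi,\qquad
\Pi=\frac{\prod_{a<b}E(Q_a,Q_b)}{\prod_jE(\infty,Q_j)^k}.
\]
Hence
\begin{equation}\label{MT}
\mathsf M=\tau_1\cdots\tau_k\,\Pi^2\,\frac{\s(\bu+\bv)\s(\bu-\bv)}{\s(\bu)^2},\qquad
\mathsf T=\tau_1\cdots\tau_k\,\det\big(\chi_a(Q_j)\big)^2 .
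\end{equation}

It remains to show that $R=\det(\chi_a(Q_j))^2/\s(\bv)^2\Pi^2$ is a non-zero constant. For this let all $k$ points vary, with $\bv=\sum\A(Q_j)$. The calculation above applies to any functional $\sum_j\omega(\tau_j)$. It shows that $\s(\bu+\bv)\s(\bu-\bv)\Pi^2$ is a single-valued differential in each $Q_j$. Letting $\bu\to\bm0$, we see that $R$ is a single-valued function.

Fix general $Q_2,\dots,Q_k$. As a section of $\kappa+k\infty$ in the variable $Q_1$, the determinant $\det(\chi_a(Q_j))$ vanishes at $Q_2,\dots,Q_k$ and on a further effective divisor, of class $\kappa+k\infty-Q_2-\dots-Q_k$. By (S2) this is the divisor of $\s(\bv)$. So $R$ has no zero or pole in $Q_1$, and by symmetry it is a non-zero constant. Rescaling $\chi_1$ makes $R=1$, and (\ref{MT}) then gives $\mathsf T\ne0$ and (\ref{detform}).

For an $(n,s)$-curve take $\chi_a=\varphi_a\sqrt{du_1}$, and expand with every $Q_j$ near $\infty$. The lowest terms of $\det(\chi_a(Q_j))$ are $\pm\det(\xi_j^{w_a-g})$. By (N3) those of $\s(\bv)\Pi$ are
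\[
\pm s_\pi(\xi_1,\dots,\xi_g)\prod_{a<b}(\xi_a-\xi_b)\prod_j\xi_j^{-g}=\pm\det(\xi_j^{w_a-g}).
\]
So $R=1$ for this basis.
\end{proof}

\begin{remark}
For $g=1$ and $\bc_0=1$ we have $\mathsf M=\wp(v)-\wp(u)$ and $\mathsf T=1$, which is (\ref{ell1}). More generally, for $n=2$ and $\bc_0=(0,\dots,0,1)$ the matrix of $\mathsf T$ is anti-triangular and $\mathsf T=(-1)^{g(g-1)/2}$. In that case (\ref{detform}) is already a polynomial formula, an alternative to the Pfaffian of \cite{bel97}. For other curves we need the construction of the next section.
\end{remark}

\section{A bilinear addition formula for every curve}\label{SECany}

In place of the equation $\wp(z)=e$ we consider, for $\bp=(\bc,\be)\in\C^{2g}$, the system
\begin{equation}\label{system}
\sum_{i=1}^gc_i\,\cP_{im}(\bv)=e_m\quad(m=1,\dots,g),\qquad \s(\bv)\ne0 .
\end{equation}

Put $L=K+(g+1)\infty$, which has degree $3g-1$. The space $H^0(L)$ has the basis $du_1,\dots,du_g,d\rho_1,\dots,d\rho_g$, and we use this to regard $\bp$ as a functional on $H^0(L)$. For $D\in\Sym^gC$ let $\langle D\rangle\subset\C^{2g}$ be the annihilator of $H^0(L-D)$. It has dimension $g$, since $H^1(L-D)=0$. If $\s(\bv)\ne0$ then
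\begin{equation}\label{span}
\langle D_{\bv}\rangle=\{(\bc,\bc\,\cP(\bv)):\bc\in\C^g\}.
\end{equation}
This is Lemma \ref{LEMquad} when $D_{\bv}$ has distinct points, and it follows by continuity otherwise. So (\ref{system}) says that $\bp\in\langle D_{\bv}\rangle$.

\begin{lemma}\label{LEMsec}
Let $\bv,\bv'$ be distinct solutions of (\ref{system}) in $J$. Suppose that each of $D_{\bv}$, $D_{\bv'}$ has distinct points, and that the masses of $\bp$ on $D_{\bv}$ are non-zero. Then $\s(\bv+\bv'+\bd)=0$.
\end{lemma}
\begin{proof}
Choose a point $Q$ of $D_{\bv}$ that is not in $D_{\bv'}$, and let $\tau$ be its mass. Since $\dim H^0(L)=2g$, some non-zero $\omega\in H^0(L)$ vanishes on $D_{\bv}+D_{\bv'}-Q$. From $\bp\in\langle D_{\bv'}\rangle$ we get $\bp(\omega)=0$, and from $\bp\in\langle D_{\bv}\rangle$ we get $\bp(\omega)=\omega(\tau)$. So $\omega$ vanishes at $Q$ too, and the class $L-D_{\bv}-D_{\bv'}$, of degree $g-1$, is effective. By Riemann--Roch so is
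\[
K-L+D_{\bv}+D_{\bv'}=\kappa+\bv+\bv'+\bd ,
\]
and (S1) applies.
\end{proof}

\begin{proposition}\label{PROPcount}
For general $\bp$ there are exactly $2^g$ divisors $D\in\Sym^gC$ with $\bp\in\langle D\rangle$, and (\ref{system}) has exactly $2^g$ solutions $\bv^{(i)}$ modulo $\Lambda$. The points $\bz^{(i)}=\bv^{(i)}+\frac12\bd$ satisfy
\begin{equation}\label{diag}
\s(\bz^{(i)}+\bz^{(j)})=0\quad(i\ne j),\qquad \s(2\bz^{(i)})\ne0 .
\end{equation}
\end{proposition}
\begin{proof}
The spaces $\langle D\rangle$ form the dual of the bundle $\mathcal E$ on $\Sym^gC$ with fibres $H^0(L|_D)$. The total space of $\mathcal E^*$ is irreducible of dimension $2g$, and the degree of its map to $\C^{2g}$ is the Segre number $\int c(\mathcal E^*)^{-1}$.

Let $h$ be the class of $\infty+\Sym^{g-1}C$, and let $\vartheta$ be the pull-back of the theta class. By \cite[Ch.~VIII, \S2]{acgh} the total Chern class is $c(\mathcal E)=(1-h)^{2g-1-\deg L}e^{\vartheta/(1-h)}$. Poincar\'e's formula gives $\int h^{g-j}\vartheta^j=g!/(g-j)!$. The degree is therefore
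\[
\int(1+h)^ge^{\vartheta/(1+h)}=\sum_{j=0}^g\int\frac{\vartheta^j}{j!}(1+h)^{g-j}=\sum_{j=0}^g\binom gj=2^g .
\]
The fibre over a general $\bp$ lies in any prescribed dense Zariski open subset of the total space. We take the subset on which $D=D_{\bv}$ has distinct points, $\s(\bv)\s(2\bv+\bd)\ne0$, and all masses are non-zero. Now use (\ref{span}) and Lemma \ref{LEMsec}.
\end{proof}

\begin{theorem}\label{THMany}
Let $C$ be any compact Riemann surface of genus $g\ge1$. Let $\bz^{(1)},\dots,\bz^{(2^g)}$ be the points of Proposition \ref{PROPcount}, or any points satisfying (\ref{diag}). Then for all $\bu,\bv,\bb\in\C^g$,
\begin{align}
&\s(2\bb)\,\s(\bu+\bv)\,\s(\bu-\bv)\nonumber\\
&\quad=\sum_{i=1}^{2^g}\frac{\s(\bu+\bz^{(i)}-\bb)\,\s(\bu-\bz^{(i)}+\bb)\,\s(\bz^{(i)}+\bb+\bv)\,\s(\bz^{(i)}+\bb-\bv)}{\s(2\bz^{(i)})}.\label{Weier}
\end{align}
For a fixed general $\bb$ we have the two-term addition formula
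\begin{equation}\label{bilin}
F(\bu,\bv)=\varepsilon\sum_{i=1}^{2^g}\frac{\mathsf M(\bu,\bz^{(i)}-\bb)\;\mathsf M(\bv,\bz^{(i)}+\bb)}{\mathsf M(\bz^{(i)}+\bb,\bz^{(i)}-\bb)\;\mathsf T(\bz^{(i)}+\bb)} .
\end{equation}
The denominators are non-zero constants, so the right side is a polynomial in the $\wp$-functions of $\bu$ and $\bv$. No expression $F=\sum X_i(\bu)Y_i(\bv)$ has fewer than $2^g$ terms.
\end{theorem}
\begin{proof}
Write $G(\bu,\bv)=\s(\bu+\bv)\s(\bu-\bv)$ and $\bz^{(i)}_\pm=\bz^{(i)}\pm\bb$, and suppose that $\s(2\bb)\ne0$. By (\ref{diag}) the matrix
\[
G(\bz^{(j)}_+,\bz^{(i)}_-)=\s(\bz^{(i)}+\bz^{(j)})\,\s(\bz^{(j)}-\bz^{(i)}+2\bb)
\]
is diagonal, with the non-zero diagonal entries $\s(2\bz^{(i)})\s(2\bb)$. So the functions $G(\cdot,\bz^{(i)}_-)$ are a basis of the space in (S3), and the coordinates of any element are found by evaluating it at the $\bz^{(i)}_+$. Thus
\[
G(\bu,\bv)=\sum_i\frac{G(\bu,\bz^{(i)}_-)\,G(\bz^{(i)}_+,\bv)}{G(\bz^{(i)}_+,\bz^{(i)}_-)} .
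\]
This is (\ref{Weier}), which then holds for all $\bb$ by continuity.

For general $\bb$ neither $\s$ nor $\mathsf T$ vanishes at any $\bz^{(i)}_\pm$. The last equation then holds with $F$ in place of $G$. Using $F(\bz^{(i)}_+,\bv)=\varepsilon F(\bv,\bz^{(i)}_+)$ and Theorem \ref{THMdet}, we obtain (\ref{bilin}). The final claim holds because the matrix $F(\bz^{(j)}_+,\bz^{(i)}_-)$ has rank $2^g$.
\end{proof}

\section{The addition formula for the $\bm{(n,s)}$-curves}\label{SECns}

The constants in (\ref{bilin}) need not be polynomial in the curve constants. To obtain polynomials we follow the points $\bz^{(i)}$ to $\bl=\bm0$. There $\s=S$, and (\ref{system}) becomes a system of rational equations on $\C^g$. Since $\bd=\bm0$ we now call the unknown $\bz$.

\begin{definition}
We call $\bp\in\C^{2g}$ \emph{admissible} if, at $\bl=\bm0$, the system (\ref{system}) has $2^g$ distinct simple solutions $\bz$ with $S(2\bz)\ne0$. By the implicit function theorem these extend uniquely to solutions $\bz^{(i)}(\bl)$ that are holomorphic for small $\bl$.
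\end{definition}

\begin{proposition}\label{PROPlimit}
A general $\bp$ is admissible. For every admissible $\bp$ the points $\bz^{(i)}(\bl)$ satisfy (\ref{diag}) for all small $\bl$.
\end{proposition}
\begin{proof}
\emph{The family.} The curves $C_{\bl}$, closed up in the weighted projective plane $\mathbb P(1,n,s)$, form a flat projective family of integral curves of arithmetic genus $g$, all smooth at $\infty$. Put $L=\mathcal O((3g-1)\infty)$. For every $\bl$ the space $H^0(L)$ has the basis $\varphi_1,\dots,\varphi_{2g}$, and we identify $\varphi_a$ with $\varphi_a\,du_1$. By (N2), $d\rho_m$ is $m\varphi_{g+m}du_1$ plus a $\Q[\bl]$-combination of the earlier $\varphi_a\,du_1$. So $du_1,\dots,du_g,d\rho_1,\dots,d\rho_g$ is also a basis for every $\bl$.

Let $\cH$ be the relative Hilbert scheme of subschemes $Z\subset C_{\bl}$ of length $g$. It is proper over the parameter space. The sheaf $I_Z\otimes L$ is torsion free of rank one with Euler characteristic $g$. It therefore has no non-zero map to the dualising sheaf, whose Euler characteristic is $g-1$. Hence $H^1(I_Z\otimes L)=0$, and the annihilators $\langle Z\rangle\subset\C^{2g}$ of the spaces $H^0(I_Z\otimes L)$ form a vector bundle of rank $g$ on $\cH$.

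\emph{The fibre at $\bl=\bm0$.} Here $x=\xi^{-n}$, $y=\xi^{-s}$ and $\A(\xi)=(\xi^{w_i}/w_i)_i$. Let $U\subset\cH_{\bm0}$ consist of the sets of $g$ distinct points $\xi_1,\dots,\xi_g\in\C^*$ for which $\bz=\sum\A(\xi_j)$ satisfies $S(\bz)S(2\bz)\ne0$. We have $S(\bz)=s_\pi(\xi_1,\dots,\xi_g)$ and
\[
\det\Big(\frac{\D z_i}{\D\xi_j}\Big)=S(\bz)\frac{\prod_{a<b}(\xi_a-\xi_b)}{\xi_1\cdots\xi_g},\qquad
S\big(\bz-\A(\xi)\big)=S(\bz)\prod_{j=1}^g\Big(1-\frac\xi{\xi_j}\Big).
\]
The first equation is the bialternant formula. In the second, the left side is $\sum_m(-\xi)^ms_{\pi/(1^m)}$. As $\pi$ has exactly $g$ rows, this has degree at most $g$ in $\xi$, and it vanishes at each $\xi_j$, where it becomes $s_\pi$ in $g-1$ variables. The two equations show that $U$ is non-empty, and that $Z\mapsto\bz$ is an isomorphism of $U$ onto a Zariski open set $U'\subset\C^g$.

The complement of $U$ in $\cH_{\bm0}$ has dimension less than $g$. This is clear for subschemes of the smooth locus. By Brian\c con's theorem \cite{br}, the subschemes of the plane of length $m\ge1$ supported at a given point form a variety of dimension $m-1$. So the $Z$ that meet the singular point form a set of dimension at most $(m-1)+(g-m)=g-1$. It is here that we use the fact that the curve is plane.

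Near a point of $U$ the sum $\bz$ of the Abel integrals is a holomorphic function on $\cH$, and $(\bl,\bz)$ are local coordinates. In such a neighbourhood
\begin{equation}\label{span2}
\langle Z\rangle=\{(\bc,\bc\,\cP(\bz;\bl)):\bc\in\C^g\}.
\end{equation}
For smooth $C_{\bl}$ we have $Z=D_{\bz}$, so this is (\ref{span}). It follows for the other $\bl$ by continuity.

\emph{General $\bp$.} Each of the following conditions excludes a set of $\bp$ of dimension less than $2g$:
\begin{itemize}
\item[(i)] $\bp\notin\langle Z\rangle$ for all $Z\in\cH_{\bm0}\setminus U$;
\item[(ii)] at $\bl=\bm0$ the system (\ref{system}) has no solution outside $U'$;
\item[(iii)] $\bp$ is a regular value of $(\bz,\bc)\mapsto(\bc,\bc\,\cP(\bz;\bm0))$;
\item[(iv)] whenever $\bp\in\langle Z\rangle$ with $Z\in U$, all its masses are non-zero.
\end{itemize}
Assume all four. At $\bl=\bm0$ the system then has a finite number $d$ of solutions, all simple and all in $U'$. They correspond exactly to the $Z\in\cH_{\bm0}$ with $\bp\in\langle Z\rangle$.

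Let $(\bl,\bp')$ be close to $(\bm0,\bp)$. By (\ref{span2}) and the implicit function theorem, there is exactly one $Z\in\cH_{\bl}$ with $\bp'\in\langle Z\rangle$ near each of these $d$ points. There are no others, because $\cH$ is proper and the condition $\bp'\in\langle Z\rangle$ is closed. Taking $C_{\bl}$ smooth and $\bp'$ general, we get $d=2^g$ from Proposition \ref{PROPcount}. So $\bp$ is admissible.

Now take $\bp'=\bp$. For small $\bl$ the $2^g$ divisors remain distinct, and each has distinct points and non-zero masses. Lemma \ref{LEMsec} gives $\s(\bz^{(i)}+\bz^{(j)})=0$ for $i\ne j$ when $C_{\bl}$ is smooth, and so for all small $\bl$.

\emph{Any admissible $\bp$.} The $\bz^{(i)}$ are holomorphic in $(\bl,\bp')$ on a polydisc about $(\bm0,\bp)$. For $i\ne j$ we have shown that $\s(\bz^{(i)}+\bz^{(j)})$ vanishes identically in $\bl$ for a dense set of $\bp'$. Hence it does so for $\bp'=\bp$. Finally $\s(2\bz^{(i)})\ne0$ for small $\bl$ by continuity.
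\end{proof}

For a multi-index $\gamma$ write $\|\gamma\|=\sum\gamma_iw_i$. Let $H$ be the set of $j\le g$ for which the monomial $\varphi_j$ is a square. Let $r$ be the size of $H$, and let $\nu$ be the multi-index with $\nu_j=1$ for $j\in H$ and $\nu_j=0$ otherwise.

\begin{definition}
Fix an admissible $\bp\in\Q^{2g}$, and put
\begin{equation}\label{mudef}
\mu_\gamma=\Bigg[\;\sum_{i=1}^{2^g}\frac{\bz^{(i)}(\bl)^\gamma}{\s\big(2\bz^{(i)}(\bl)\big)}\;\Bigg]_{\|\gamma\|-N},
\end{equation}
where $[\ \ ]_w$ denotes the terms of Sato weight $w$ in the Taylor series at $\bl=\bm0$.
\end{definition}

\noindent Since the $\lambda_{ij}$ have negative weight, $\mu_\gamma$ is a polynomial, and it is zero if $\|\gamma\|>N$. If $\|\gamma\|=N$ it is just the sum of $\bz^\gamma/S(2\bz)$ over the solutions of the rational system.

\begin{theorem}\label{THMns}
The $\mu_\gamma$ belong to $\Q[\bl]$, and on every smooth $(n,s)$-curve
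\begin{align}
&\frac{\s(\bu+\bv)\s(\bu-\bv)}{\s(\bu)^2\s(\bv)^2}\nonumber\\
&\qquad=(-1)^{(N-r)/2}\,2^{2-r}\!\!\sum_{\|\alpha\|+\|\beta\|\le2N}\!\!\frac{\prod_{j\in H}(\alpha_j-\beta_j)}{\alpha!\,\beta!}\;\mu_{\alpha+\beta-\nu}\;Q_\alpha(\bu)\,Q_\beta(\bv).\label{main}
\end{align}
\end{theorem}

\noindent If $\alpha+\beta-\nu$ has a negative entry then the product over $H$ vanishes, and the term is omitted.

\begin{proof}
The equations (\ref{system}) have coefficients in $\Q[\bz,1/S][[\bl]]$. Their simple solutions at $\bl=\bm0$ are algebraic, and each has a unique extension to a formal power series in $\bl$. So the series $\bz^{(i)}(\bl)$ have algebraic coefficients and are permuted by the Galois group of $\overline\Q/\Q$. Hence $\mu_\gamma\in\Q[\bl]$.

The diagonal hooks of the self-conjugate partition $\pi$ have lengths $2(w_i-g)+1$, for the $i$ with $w_i\ge g$. Since $\varphi_i$ has a pole of order $2g-1-w_i$, these are the numbers $w_j$ with $\varphi_j=\varphi_i^2$, that is, with $j\in H$. Thus $\|\nu\|=N$ and $N\equiv r\pmod 2$, so $\varepsilon=(-1)^r$. By the Murnaghan--Nakayama rule the coefficient of $\bu^\nu$ in $S$ is
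\[
\prod_{j\in H}(-1)^{(w_j-1)/2}=(-1)^{(N-r)/2}.
\]
By (N3) this is also its coefficient in $\s$.

Proposition \ref{PROPlimit} allows us to use the points $\bz^{(i)}(\bl)$ in (\ref{Weier}), first when $C_{\bl}$ is smooth and then, by continuity, for all small $\bl$. Put $B_\alpha=\s^2Q_\alpha$. This is an entire function of $(\bu,\bl)$, homogeneous of weight $2N-\|\alpha\|$. By (\ref{Qgen}) the identity (\ref{Weier}) becomes
\[
\s(2\bb)\s(\bu+\bv)\s(\bu-\bv)=4\varepsilon\sum_{\alpha,\beta}\frac{B_\alpha(\bu)B_\beta(\bv)}{\alpha!\,\beta!}\sum_i\frac{(\bz^{(i)}-\bb)^\alpha(\bz^{(i)}+\bb)^\beta}{\s(2\bz^{(i)})}.
\]
The series converges locally uniformly in $(\bu,\bv,\bb,\bl)$, so Taylor coefficients may be taken term by term. The coefficient of $\bb^\nu$ in $\s(2\bb)$ is $(-1)^{(N-r)/2}2^r$. In $(\bz-\bb)^\alpha(\bz+\bb)^\beta$ it is $\prod_{j\in H}(\beta_j-\alpha_j)\,\bz^{\alpha+\beta-\nu}$. Let $m_\gamma(\bl)$ be the sum inside the bracket in (\ref{mudef}). Then
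\[
\s(\bu+\bv)\s(\bu-\bv)=(-1)^{(N-r)/2}2^{2-r}\sum_{\alpha,\beta}\frac{\prod_{j\in H}(\alpha_j-\beta_j)}{\alpha!\,\beta!}\,m_{\alpha+\beta-\nu}\,B_\alpha(\bu)B_\beta(\bv).
\]

The left side is homogeneous of weight $2N$ in $(\bu,\bv,\bl)$, so we may keep only the terms of that weight on the right. With $\gamma=\alpha+\beta-\nu$, the product $B_\alpha B_\beta$ has weight $3N-\|\gamma\|$. Hence $m_\gamma$ is replaced by its part of weight $\|\gamma\|-N$, which is $\mu_\gamma$. What remains is a finite identity between entire functions, and so it holds for every $\bl$. Division by $\s(\bu)^2\s(\bv)^2$ gives (\ref{main}).
\end{proof}

\subsubsection*{Examples}

Take $y^2=x^5+\lambda_3x^3+\lambda_2x^2+\lambda_1x+\lambda_0$. Here $S=\frac13z_2^3-z_1$, $N=3$ and $H=\{1\}$. All the curve constants have weight below $-3$, so only $\bl=\bm0$ contributes to (\ref{mudef}). For $\bc=(0,1)$ and $\be=(1,0)$ the system is $\wp_{22}=1$, $\wp_{222}=0$. In terms of $t=z_2^3/S$ it reads
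\[
t^2-3t+1=0,\qquad z_2^2=t^2-2t .
\]
There are four simple solutions, and $S(2\bz)=2(t+1)S(\bz)\ne0$, so $\bp$ is admissible. Summing over the two roots $t$ we find
\[
\mu_{(0,3)}=\sum_t\frac t{t+1}=1,\qquad \mu_{(1,0)}=\sum_t\frac{t/3-1}{t+1}=-\frac23 .
\]
Formula (\ref{main}) now gives $F=X(\bv,\bu)-X(\bu,\bv)$, where in index notation
\[
X(\bu,\bv)=\tfrac23\wp_{11}(\bu)-\tfrac16Q_{1222}(\bu)+\wp_{12}(\bu)\wp_{22}(\bv).
\]
With the classical choice of $\Omega$ one has $Q_{1222}=-2\wp_{11}$, and this is Baker's formula.

For the $(4,5)$-curve the monomials $\varphi_1,\dots,\varphi_6$ are $1,x,y,x^2,xy,y^2$. So $H=\{1,4,6\}$, $N=15$, and
\[
F(\bu,\bv)=\frac12\sum_{\|\alpha\|+\|\beta\|\le30}\frac{(\alpha_1-\beta_1)(\alpha_4-\beta_4)(\alpha_6-\beta_6)}{\alpha!\,\beta!}\;\mu_{\alpha+\beta-\nu}\;Q_\alpha(\bu)Q_\beta(\bv).
\]
This has the antisymmetric form found in \cite{ee}, and holds without the cyclic restriction. In the cyclic case only the $\mu_\gamma$ with $\|\gamma\|=15,11,7,3$ occur. They involve only the first four polynomials $C_{15},\dots,C_{27}$ of the expansion of $\s$, which was carried as far as $C_{59}$ in \cite{ee}.

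\begin{remark}
The $Q$-functions in (\ref{main}) satisfy linear relations. The individual $\mu_\gamma$ may therefore depend on $\bp$, and (\ref{main}) agrees with the formula of \cite{ee} only after reduction to a basis. We have not evaluated the sums (\ref{mudef}) numerically for the $(4,5)$-curve, and we do not know a product formula for them.
\end{remark}

\section{The case of telescopic curves}\label{SECtel}

The telescopic curves are complete intersections that generalise the $(n,s)$-curves. Their $\s$-functions were constructed in \cite{ay}. They again have Taylor series in $\Q[\bl][[\bu]]$, homogeneous of weight $N=\sum w_i-\frac12g(g-1)$, where the $w_i$ are the gaps and all curve constants have negative weight \cite{an}. Theorem \ref{THMany} applies to each such curve, and one might expect Theorem \ref{THMns} to extend as well. It does not.

Put $a_0=2^9$ and $a_i=2^9+2^{9-i}$ for $1\le i\le9$. This sequence is telescopic, because $\gcd(a_0,\dots,a_i)=2^{9-i}$, $2a_1=3a_0$, and $2a_i=a_0+a_{i-1}$ for $i\ge2$. The associated curves are
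\begin{equation}\label{tel}
x_1^2=x_0^3+\cdots,\qquad x_i^2=x_0x_{i-1}+\cdots\quad(2\le i\le9),
\end{equation}
where $x_i$ has a pole of order $a_i$ and the dots stand for terms of lower order with coefficients $\bl$. By Sard's theorem, applied to the constant terms, the general member is smooth.

\begin{theorem}
For the family (\ref{tel}) there is no finite formula $F=\sum c_{\alpha\beta}\,Q_\alpha(\bu)Q_\beta(\bv)$ with coefficients $c_{\alpha\beta}\in\C[\bl]$.
\end{theorem}
\begin{proof}
The least non-gaps in the residue classes modulo $a_0$ are the $2^9$ sums of subsets of $\{a_1,\dots,a_9\}$. Counting and summing the gaps in each class gives
\[
g=\frac12\Big(\sum_{i=1}^9a_i-a_0+1\Big)=2304,\qquad N=\frac18\sum_{i=1}^9a_i^2-\frac{a_0^2-1}{24}=360320 .
\]
Suppose that a formula exists. The functions $F$ and $Q_\alpha$ have weights $-2N$ and $-\|\alpha\|$. On taking homogeneous parts we may therefore assume that $\|\alpha\|+\|\beta\|\le2N$ in every term, so that $\|\alpha\|\le N$ or $\|\beta\|\le N$.

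An integer $m$ has at most $e^{\pi\sqrt{2m/3}}$ partitions \cite[Thm.~14.5]{ap}. So at most $(N+1)e^{\pi\sqrt{2N/3}}$ multi-indices $\alpha$ satisfy $\|\alpha\|\le N$. Collecting terms, we can write $F$ on a smooth member as a sum of at most
\[
2(N+1)e^{\pi\sqrt{2N/3}}<2^{2242}
\]
products $X(\bu)Y(\bv)$. By Theorem \ref{THMany} at least $2^{2304}$ are needed.
\end{proof}

\end{document}
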